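\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ee}{\mathbf e}
\newcommand{\latt}[1]{\langle #1\rangle}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Grit}{\operatorname{Grit}}
\newcommand{\Borch}{\operatorname{Borch}}

\begin{document}
\title{Theta block conjecture for modular forms with character}
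\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pure theta blocks of positive integral weight, with any
character and any lattice index, whose additive lift is a Borcherds product.
They are the blocks whose $q$-order is the reciprocal of an integer. The case
of $q$-order one is the theta block conjecture of Gritsenko--Poor--Yuen,
proved by Wang and Williams. When the integer is even, we show that the lift
remains a Borcherds product after the block is multiplied by
$\vartheta(2w)/\vartheta(w)$. This gives new infinite series of paramodular
cusp forms of weights $2$ and $3$ which are both lifts and products.
\end{abstract}

\maketitle

\section{Introduction}

Jacobi forms produce paramodular forms, and more generally modular forms on
$\Orth(2,n)$, through an infinite sum (the Gritsenko lift) and through an
infinite product (the Borcherds lift). A form which arises in both ways has
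explicit Fourier coefficients and an explicit divisor. Its first
Fourier--Jacobi coefficient is built from the Dedekind function $\eta$ and the
theta-series
$$
\vartheta(z)=\vartheta(\tau,z)=\sum_{n\in\ZZ}\Bigl(\frac{-4}{n}\Bigr)
q^{n^2/8}\zeta^{n/2},\qquad q=e^{2\pi i\tau},\ \zeta=e^{2\pi iz}.
$$

Let $k\ge1$ be an integer and let $\alpha_1,\dots,\alpha_s$ be nonzero integral
linear forms on a positive definite lattice $L$ with
$(x,x)=\sum\alpha_i(x)^2$. The \emph{pure theta block} (see \cite{GSZ})
\begin{equation}\label{block}
\Theta(\tau,\fz)=\eta^{2k}\prod_{i=1}^s\frac{\vartheta(\alpha_i(\fz))}{\eta},
\qquad \fz\in L\otimes\CC,
\end{equation}
is a weak Jacobi form of weight $k$ and $q$-order $(k+s)/12$. The denominator
$Q$ of this fraction is the order of its character on $\SL_2(\ZZ)$. Following
Gritsenko--Nikulin \cite{GN} and Cl\'ery--Gritsenko \cite{CG}, its additive
lift is
$$
\Grit(\Theta)=\sum_{m\ge 1,\ m\equiv1\,(Q)}(\Theta|T_-(m))\,\xi^{m/Q},
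\qquad\xi=e^{2\pi i\omega}.
$$

The theta block conjecture of Gritsenko, Poor and Yuen \cite{GPY} predicts
that $\Grit(\Theta)$ is a Borcherds product when $k+s=12$, so that the
character is trivial. Gritsenko and Wang \cite{GW} proved it for the series
with $k=2$, $s=10$ attached to the root system $A_4$, and further series were
treated in \cite{W,DW}. Wang and Williams \cite{WW} then proved it for every
block with $k+s=12$, holomorphic at infinity or not. We settle the question
for all values of $k+s$.

\begin{theorem}\label{thm:pure}
The lift of the pure theta block \eqref{block} is a Borcherds product if and
only if $k+s$ divides $12$. In that case
\begin{equation}\label{main}
\Grit(\Theta)=\Borch\left(-\frac{\Theta|T_-(Q+1)}{\Theta}\right).
\end{equation}
\end{theorem}

For the trivial character it is conjectured in \cite{GW} that only pure blocks
have this property. For characters of even order, every pure example extends
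to a family with a denominator and one more free parameter.

\begin{theorem}\label{thm:star}
Let $s\ge0$, let $\alpha_0,\dots,\alpha_s$ be nonzero integral linear forms on
$L$ with $(x,x)=3\alpha_0(x)^2+\sum_{i\ge1}\alpha_i(x)^2$, and put
\begin{equation}\label{starblock}
\Theta=\eta^{2k}\,\frac{\vartheta(2\alpha_0(\fz))}{\vartheta(\alpha_0(\fz))}
\prod_{i=1}^s\frac{\vartheta(\alpha_i(\fz))}{\eta}.
\end{equation}
Suppose that the denominator $Q$ of $(k+s)/12$ is even. Then $\Grit(\Theta)$
is a Borcherds product if and only if $k+s$ divides $6$, and in that case
\eqref{main} holds.
\end{theorem}

The necessity in both theorems comes from a result on arbitrary Jacobi forms.
For paramodular forms with trivial character it is known, see
\cite[Proposition 7.2]{PSY}.

\begin{theorem}\label{thm:order}
Let $\phi\ne0$ be a weak Jacobi form of integral weight $k\ge1$ and positive
$q$-order, with a character of order $Q$. If $\Grit(\phi)$ is a Borcherds
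product, then $\phi$ is a constant multiple of a theta quotient of $q$-order
exactly $1/Q$, and $k\le12/Q$.
\end{theorem}

Several cases with $Q>1$ are known. Gritsenko and Nikulin \cite{GN} found
individual paramodular examples, among them $\Delta_1,\Delta_2,\Delta_5$ of
type \eqref{block} and $D_1,D_2,D_6$ of type \eqref{starblock}. The products
of singular weight which begin with
$\vartheta(z_1)\cdots\vartheta(z_4)$, with
$\vartheta(z_1)\vartheta(z_2)\vartheta(z_1+z_2)/\eta$ and with
$\vartheta(z_1)\vartheta(z_2)$ are studied in \cite{G18,SWW1}.
Sun, Wang and Williams \cite{SWW2} recently constructed products of singular
weight which begin with two blocks of type \eqref{starblock}, one of rank $2$
with $Q=6$ and one of rank $4$ with $Q=2$. Our main new identities have weight
one and ranks $6$, $3$, $3$, for $Q=2$, $3$, $4$ respectively.

As in \cite{GPY,GW}, we prove one identity in many variables and pull it back.
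The idea of allowing poles and descending to weight one is taken from
\cite{WW}. The proofs in those papers show that the lift vanishes on the zeros
of the product. Here the product has zeros which are not visible in the theta
block, so we compare the poles instead. The difference of the two sides is
then holomorphic of weight below the singular weight, and vanishes.

We do not classify all theta quotients whose lift is a product. In
\S\ref{sub:den} we do so for $Q=2$ and a single denominator.

\section{Jacobi forms with character and lift constructions}

Let $L$ be an integral positive definite lattice and $\upsilon$ a character of
$\SL_2(\ZZ)$. Its order $Q$ divides $12$, and $\upsilon$ factors through
$\SL_2(\ZZ/Q\ZZ)$. We assume that $K=L(Q)$ is even. This can be arranged by
passing to the even sublattice of $L$, which does not change the lift. We
write $\ee(x)=e^{2\pi ix}$. Fourier exponents $\ell$ are linear forms,
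$\zeta^\ell=\ee(\ell(\fz))$, so that $(\ell,\ell)_K=(\ell,\ell)_L/Q$.

\begin{definition}
A \emph{weakly holomorphic Jacobi form} of weight $k\in\ZZ$, index $L$ and
character $\upsilon$ is a holomorphic function
$\phi=\sum_{n\gg-\infty}\sum_\ell f(n,\ell)q^{n/Q}\zeta^\ell$ on
$\HH\times(L\otimes\CC)$ such that
\begin{align*}
\phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\Bigr)
&=\upsilon(g)(c\tau+d)^k\,\ee\Bigl(\frac{c(\fz,\fz)}{2(c\tau+d)}\Bigr)
\phi(\tau,\fz),\\
\phi(\tau,\fz+x\tau+y)
&=(-1)^{(x,x)+(y,y)}\,\ee\bigl(-\tfrac12(x,x)\tau-(x,\fz)\bigr)\phi(\tau,\fz)
\end{align*}
for $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$
and $x,y\in L$. A coefficient is \emph{singular} if $2n/Q<(\ell,\ell)_L$. The
form is \emph{weak} if only $n\ge0$ occurs, and \emph{holomorphic} if its
singular coefficients vanish.
\end{definition}

A holomorphic Jacobi form of weight less than $\frac12\rank L$ is zero. One of
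weight $\frac12\rank L$ is supported on $2n/Q=(\ell,\ell)_L$, so it satisfies
the heat equation (see \cite{CG}).

Put $\chi(a)=\bigl(\frac{-4}a\bigr)$ if $4\mid Q$, and $\chi(a)=1$ otherwise.
For $a$ prime to $Q$ this is the value of $\upsilon$ on the scalar matrix $a$
modulo $Q$. For $m\equiv1\bmod Q$ the function
\begin{equation}\label{hecke}
\phi|T_-(m)=\frac1m\sum_{\substack{ad=m\\ b\bmod d}}\chi(a)a^k\,
\phi\Bigl(\frac{a\tau+bQ}{d},a\fz\Bigr)
\end{equation}
is a Jacobi form of weight $k$, index $L(m)$ and character $\upsilon$
(see \cite{GN,CG}). If $\phi$ has positive $q$-order, then
\begin{equation}\label{grit}
\Grit(\phi)=\sum_{n,m>0}\sum_\ell f(nm,\ell)
\sum_{\substack{a>0\\ am\equiv1\,(Q)}}\chi(a)a^{k-1}
\bigl(q^{n/Q}\zeta^\ell\xi^{m/Q}\bigr)^a .
\end{equation}
The series converges for large $\operatorname{Im}\omega$. It is symmetric in
$q$ and $\xi$ when the $q$-order is $1/Q$.

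Let $M=2U\oplus K(-1)$. We regard $Z=(\tau,\fz,\omega)$ as a point of the tube
model of the type IV domain of $M$, and write $\cD_v$ for the divisor
$(v,Z)=0$ of a vector $v\in M^\vee$ of negative norm. Let $\Gamma$ be the group
generated by the Jacobi group of $K$ and the involution
$V\colon\tau\leftrightarrow\omega$. It contains the Eichler transvections of
the two isotropic generators of $U$. By the Eichler criterion
\cite[Proposition 3.3]{GHS}, it is therefore transitive on the primitive
vectors of $M^\vee$ with a given norm and a given class in $M^\vee/M$.

Let $\Psi=\sum c(n,\ell)q^n\zeta^\ell$ be a weakly holomorphic Jacobi form of
weight $0$, index $K$ and trivial character. For $v\in M^\vee$ put
$c(v)=c(n,\ell)$, where $\ell$ represents the class of $v$ and
$2n-(\ell,\ell)_K=(v,v)$.

\begin{theorem}[{\cite{Bo98}, \cite[Proposition 2.6, Theorem 4.2]{G18}}]
\label{thm:borch}
Suppose that the singular coefficients of $\Psi$ are integers. Put
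\begin{equation}\label{AC}
A=\frac1{24}\sum_\ell c(0,\ell),\qquad
C=A-\sum_{n>0}\sum_\ell\sigma_1(n)c(-n,\ell).
\end{equation}
Then
$$
\Borch(\Psi)=\eta^{c(0,0)}\prod_{\ell>0}
\Bigl(\frac{\vartheta(\ell(\fz))}{\eta}\Bigr)^{c(0,\ell)}
\xi^C\exp\Bigl(-\sum_{m\ge1}(\Psi|T_-(m))\xi^m\Bigr)
$$
is a meromorphic modular form of weight $c(0,0)/2$ for
$\widetilde\Orth^+(M)$ with a multiplier of finite order. Its divisor is a sum
of divisors $\cD_v$, and for primitive $v$ the multiplicity of $\cD_v$ is
$\sum_{d\ge1}c(dv)$. If $\Psi$ is weak, then $\Borch(\Psi)$ is invariant under
$V$.
\end{theorem}

The factor in front of $\xi^C$ is called a \emph{theta quotient}. Its sign
depends on the ordering of the $\ell$, and in \eqref{main} we normalize it to
be $\Theta$. A \emph{Borcherds product} is a nonzero constant multiple of some
$\Borch(\Psi)$. We also need the singular additive lift in weight one.

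\begin{theorem}[{\cite[Theorems 6.2 and 14.3]{Bo98}}]\label{thm:add}
Let $\Lambda$ be an even lattice of signature $(2,n)$, and let
$\sum c_\delta(m)q^m\mathfrak e_\delta$ be a weakly holomorphic form of weight
$2-n/2$ for its Weil representation $\rho_\Lambda$. There is a meromorphic
modular form of weight $1$ for a subgroup of finite index in
$\Orth^+(\Lambda)$ with the following properties.
\begin{itemize}
\item[(a)] Its polar part at a point is a constant multiple of
$\sum c_\lambda(\lambda^2/2)/(\lambda,Z)$, summed over the nonzero
$\lambda\in\Lambda^\vee$ orthogonal to that point.
\item[(b)] Let $e\in\Lambda$ be primitive isotropic and let
$e'\in\Lambda^\vee$ satisfy $(e,e')=1$. Up to an additive constant, its
Fourier expansion at $e$ in a Weyl chamber $W$ is
$$
\sum_{a>0}\ \sum_{\substack{\lambda\in(e^\perp/e)^\vee\\(\lambda,W)>0}}
\ee(a(\lambda,Z))
\sum_{\substack{\delta\in\Lambda^\vee/\Lambda\\ \delta|e^\perp=\lambda}}
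\ee(a(\delta,e'))\,c_\delta(\lambda^2/2).
$$
\end{itemize}
\end{theorem}

\section{The basic theta blocks of weight one}

The quintuple product
$$
\vartheta^*(w)=\eta\,\frac{\vartheta(2w)}{\vartheta(w)}
=\sum_{n\in\ZZ}\Bigl(\frac{12}n\Bigr)q^{n^2/24}\ee(nw/2)
$$
has index $\latt3$ and simple zeros at the points of exact order $2$. For
$Q\in\{2,3,4,6,12\}$ put $r=12/Q-1$ and define
\begin{gather*}
\phi_2=\eta^{-4}\vartheta(z_1)\cdots\vartheta(z_5)\vartheta^*(w),\qquad
\phi_3=\eta^{-1}\vartheta(z_1)\vartheta(z_2)\vartheta(z_3),\\
\phi_4=\eta^{-1}\vartheta(z_1)\vartheta(z_2)\vartheta^*(w),\qquad
\phi_6=\vartheta(z_1)\vartheta^*(w),\qquad
\phi_{12}=\eta\,\vartheta^*(w).
\end{gather*}
The form $\phi_Q$ has weight $1$ and $q$-order $1/Q$. Its index $L$ is
$\ZZ^r\oplus\latt3$ for even $Q$, and the root lattice $D_3$ for $Q=3$. Let
$\epsilon=-4,-1,-1,0,1$ be the exponent of $\eta$ in these formulas.

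Every summand of $\phi_Q|T_-(m)$ in \eqref{hecke} vanishes on the divisor of
$\phi_Q$. Indeed, an isogeny preserves the origin, and an isogeny of odd
degree preserves the points of exact order $2$. Hence
$(\phi_Q|T_-(m))/\phi_Q$ is a weak Jacobi form of weight $0$, index $L(m-1)$
and trivial character. Its coefficients are integers, because the leading
coefficient of $\phi_Q$ is a product of monic binomials. We put
$$
\Psi_Q=-\frac{\phi_Q|T_-(Q+1)}{\phi_Q}=\sum_{n\ge0}\psi_nq^n,\qquad
B_Q=\Borch(\Psi_Q),\qquad F_Q=\Grit(\phi_Q).
$$

The form $\Psi_Q$ is even in each variable and symmetric in the $z_i$. We may
therefore restrict attention to the following \emph{reduced} exponents, which
have minimal norm in their classes. Write $\zeta_i=\ee(z_i)$ and
$\zeta_0=\ee(w)$.

For even $Q$, the classes in $K^\vee/K$ are the integral vectors
$\ell=(\ell_1,\dots,\ell_r;\ell_0)$, with $\ell_1,\dots,\ell_r$ taken modulo
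$Q$ and $\ell_0$ modulo $3Q$. We call $\ell$ reduced if
$Q/2\ge\ell_1\ge\dots\ge\ell_r\ge0$ and $0\le\ell_0\le3Q/2$. The norm of
$(n,\ell)$ is $-\Delta/(3Q)$, where
$$
\Delta=|\ell|^2-6Qn,\qquad |\ell|^2=3\ell_1^2+\dots+3\ell_r^2+\ell_0^2 .
$$
For $Q=3$, the classes are the vectors of $\ZZ^3\cup(\frac12+\ZZ)^3$ modulo
$3D_3$, and the norm is $2n-\frac13\sum\ell_i^2$. We call $\ell$ reduced if
$\ell_1\ge\ell_2\ge\ell_3\ge0$ and $\ell_1+\ell_2\le3$.

\begin{lemma}\label{lem:table}
We have
\begin{equation}\label{psi0}
\psi_0=2+\sum_{i=1}^r(\zeta_i+\zeta_i^{-1})
+(\zeta_0^2+\zeta_0^{-2}-\zeta_0-\zeta_0^{-1}),
\end{equation}
where the last bracket is omitted for $Q=3$. The nonzero singular coefficients
$c=c(n,\ell)$ of $\Psi_Q$ with $n\ge1$ and $\ell$ reduced are the following.
The subscript is $\Delta$, and $1^j$ denotes $j$ entries equal to $1$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|l|l}
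Q&n&c=1&c=-1\\ \hline
2&1&(1^5;0)_3,\ (1^20^3;3)_3&(1^40;1)_1,\ (1^30^2;2)_1,\ (1^5;1)_4\\
3&1&(\frac52,\frac12,\frac12)&(\frac32,\frac32,\frac32)\\
4&1&(0,0;5)_1,\ (2,2;1)_1,\ (1,0;5)_4&(2,2;2)_4\\
4&2&(2,1;6)_3&(2,2;5)_1\\
6&1&(1;6)_3&(2;5)_1\\
6&2&(2;8)_4,\ (0;9)_9&
\end{array}
$$
For $Q=12$ they are $c(3,15)=1$ and $c(4,17)=2$.
\end{lemma}

\begin{proof}
Write $\phi_Q=q^{1/Q}P(\fz)\sum_{n\ge0}h_n(\fz)q^n$ with $h_0=1$. We divide the
series for $\vartheta$ and $\vartheta^*$ by their leading coefficients. This
shows that the coefficient of $\zeta^\ell$ in $\sum h_nq^n$ is
\begin{equation}\label{hn}
x_{|\ell_1|}\cdots x_{|\ell_r|}\,y_{|\ell_0|}\prod_{n\ge1}(1-q^n)^\epsilon ,
\end{equation}
where $\ell$ is integral, the factor $y$ is omitted for $Q=3$, and
$$
x_j=\sum_{i\ge j}(-1)^iq^{i(i+1)/2},\qquad
y_j=(-1)^j\sum_{i>2j,\ i\text{ odd}}\Bigl(\frac i3\Bigr)q^{(i^2-1)/24}.
$$
The leading terms of $y_0,\dots,y_9$ are
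$$
1,\ \ q,\ \ -q,\ \ -q^2,\ \ -q^5,\ \ q^5,\ \ q^7,\ \ q^{12},\ \ -q^{12},\ \ -q^{15}.
$$
Put $P_a=P(a\fz)/P(\fz)$. Then \eqref{grit} gives $\psi_0=-h_1$, which is
\eqref{psi0}, and
\begin{align}
\psi_1&=h_1^2-h_{Q+2}-P_{Q+1},\label{rec1}\\
\psi_n&=-h_{(Q+1)n+1}-\sum_{i<n}\psi_ih_{n-i}\qquad
(Q\text{ even},\ 2\le n\le Q).\label{rec2}
\end{align}
For $Q=3$ the right side of \eqref{rec1} has the further term
$-P_2\,h_1(2\fz)$. A singular coefficient with reduced $\ell$ has
$n\le1,1,2,2,4$ for $Q=2,3,4,6,12$ respectively.

Let $n=1$. No reduced singular exponent occurs in $h_1^2$. The series
\eqref{hn} has order at most $Q+2$ only for the following such exponents:
$(1^30^2;2)$ and $(1^20^3;3)$ for $Q=2$, $(0,0;5)$ and $(1,0;5)$ for $Q=4$,
and $(1;6)$ and $(2;5)$ for $Q=6$. Its coefficient of $q^{Q+2}$ gives these six
entries. The other entries with $n=1$ are read off from
$$
P_{Q+1}=\prod_{i=1}^r\bigl(\zeta_i^{Q/2}+\zeta_i^{Q/2-1}+\dots+\zeta_i^{-Q/2}\bigr)
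\cdot\bigl(\zeta_0^{Q/2}-\zeta_0^{Q/2-1}+\dots+\zeta_0^{-Q/2}\bigr),
$$
without the last factor for $Q=3$, except that $(\frac52,\frac12,\frac12)$
comes from $-P_2\,h_1(2\fz)$.

Let $n=2$. We now know that $\psi_1$ is supported on $|\ell|^2\le6Q+4$. Also
$h_1$ is supported on $|\ell|\le2$ and $h_2$ on $|\ell|\le3$. For $Q=6,12$ the
triangle inequality shows that the sum in \eqref{rec2} has no singular term.
For $Q=4$ the reduced singular exponents are $(2,2;5)$, $(2,1;6)$ and
$(2,2;6)$. Subtracting an exponent of $h_1$ from one of them leaves
$|\ell|^2\ge31$, so the sum again contributes nothing. The entries therefore
come from $-h_{2Q+3}$ and are given by \eqref{hn}.

Finally let $Q=12$. The degrees of $\psi_0,\psi_1,\psi_2$ in $\zeta_0$ are at
most $2,8,12$, and those of $h_2,h_3,h_4$ are at most $3$. The top terms of
$h_1,h_{40},h_{53}$ are $-\zeta_0^2,-\zeta_0^{15},-\zeta_0^{17}$. By
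\eqref{rec2}, the top terms of $\psi_3$ and $\psi_4$ are $\zeta_0^{15}$ and
$2\zeta_0^{17}$, and these are their only reduced singular terms.
\end{proof}

By \eqref{psi0} and the definition of $\Psi_Q$, the form $B_Q$ has weight $1$
and the same first two Fourier--Jacobi coefficients as $F_Q$. For $Q=2,3,4$
let $\cP$ be the set of vectors in $M^\vee$ of norm $-\nu$ and class
$\pm\gamma$, where
$$
(\gamma,\nu)=\bigl((1^5;1),\tfrac23\bigr),\qquad
\bigl((\tfrac32,\tfrac32,\tfrac32),\tfrac14\bigr),\qquad
\bigl((2,2;2),\tfrac13\bigr)
$$
respectively. By the \emph{residue} along $\cD_v$ of a function with at most a
simple pole there, we mean the restriction to $\cD_v$ of its product with
$(v,Z)$.

\begin{lemma}\label{lem:B}
The forms $B_6$ and $B_{12}$ are holomorphic. For $Q=2,3,4$ the poles of $B_Q$
are the divisors $\cD_v$ with $v\in\cP$. They are simple, they form one
$\Gamma$-orbit, and the residue along each of them is a nonzero constant.
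\end{lemma}

\begin{proof}
The vectors of $\cP$ are primitive. For $Q=3$ this holds because all norms lie
in $\frac1{12}\ZZ$. For $Q=2,4$ they have $\Delta=4$, so they could only be
doubles of vectors with $\Delta=1$. But for $Q=2$ the class $\gamma$ is not
divisible by $2$, and for $Q=4$ its halves have $\Delta\equiv7\bmod8$. Hence
the divisors of $\cP$ form one $\Gamma$-orbit, and by Lemma \ref{lem:table}
their multiplicity is $-1$. Every other $v$ of negative norm with $c(v)<0$ has
$\Delta=1$, $c(v)=-1$ and $c(2v)=1$. So there are no other poles.

Fix $v\in\cP$, and suppose that another polar divisor $\cD_{v'}$ meets
$\cD_v$. We may assume $v'\equiv v\bmod M$, so that
$(v,v')\equiv-\nu\bmod\ZZ$. The plane spanned by $v$ and $v'$ is negative
definite, so $|(v,v')|<\nu$. This is impossible for $Q=3,4$.

For $Q=2$ it forces $(v,v')=\frac13$. The only other vector of the plane with
norm $-\frac23$ and product $\frac13$ with $v$ is $-v-v'$. Its class is
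$(0^5;\pm2)$, so it is not in $\cP$. Thus no third polar divisor contains
$\cD_v\cap\cD_{v'}$. We claim that a zero divisor does. If $v+v'$ is
primitive, then $B_2$ vanishes on $\cD_{v+v'}$ by \eqref{psi0}. Otherwise
$(v+v')/2\in M^\vee$, and then $(v-v')/2\in M^\vee$ has $\Delta=3$. The reduced
classes which admit $\Delta=3$ are $(10^4;0)$, $(1^5;0)$ and $(1^20^3;3)$, and
all three have $c=1$. This proves the claim, so the pole $\cD_{v'}$ is
cancelled on $\cD_v$.

In each case the residue is a holomorphic modular form of weight $0$ on
$\cD_v$, which has dimension at least $4$. It is constant by K\"ocher's
principle.
\end{proof}

\begin{lemma}\label{lem:F}
For $Q=2,3,4$ the series $F_Q$ extends to a meromorphic modular form of weight
$1$ for a subgroup of finite index in $\Orth^+(M)$, and $F_Q/B_Q$ is
$\Gamma$-invariant. The poles of $F_Q$ are simple, lie on the divisors $\cD_v$
with $v\in\cP$, and have constant residues.
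\end{lemma}

\begin{proof}
We realize $F_Q$ as a lift in the sense of Theorem \ref{thm:add}. Let
$N\cong2U(Q)$ be the lattice of integral $2\times2$ matrices with the quadratic
form $Q\det$. The map $g/Q\mapsto g$ identifies $N^\vee/N$ with the matrices
modulo $Q$, carrying the form $\det(g)/Q$. The character $\upsilon$ of
$\phi_Q$ has the value $\ee(1/Q)$ at
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We claim that
$\rho_N$ acts through $\upsilon$ on the vector
$$
u=\sum_{g\in\SL_2(\ZZ/Q\ZZ)}\overline{\upsilon(g)}\,\mathfrak e_g .
$$
Since $\rho_N(T)u=\ee(1/Q)u$, it suffices to show that the Fourier transform
$\hat u(h)=\sum_g\overline{\upsilon(g)}\,\ee(-\latt{g,h}/Q)$ is proportional to
$u$. Here $\latt{\ ,\ }$ is the polarization of $\det$. We have
$\hat u(g_1hg_2)=\overline{\upsilon(g_1g_2)}\,\hat u(h)$ for
$g_1,g_2\in\SL_2(\ZZ)$. So we need only show that $\hat u(h)\ne0$ implies
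$\det h=1$, and we may take $h=\diag(x,y)$. Then $\latt{g,h}=ay+dx$ for
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The
substitutions $g\mapsto Tg$ and $g\mapsto gT$ multiply the part of the sum with
a given $c$ by $\ee(-(1+cy)/Q)$ and $\ee(-(1+cx)/Q)$. This part therefore
vanishes unless $cx\equiv cy\equiv-1$, and then $xy\equiv1\bmod Q$. The claim
follows.

Let $L_0$ be the even sublattice of $L$. The theta decomposition of $\phi_Q$
with respect to $L_0$ is a form $H$ of weight $1-\frac12\rank L$ for
$\upsilon\otimes\rho_{L_0(-1)}$. So Theorem \ref{thm:add} applies to
$u\otimes H$ and $\Lambda=N\oplus L_0(-1)$. The coefficient of $u\otimes H$ at
$\lambda=(g/Q,\ell)$ is $\overline{\upsilon(g)}f(\det g,\ell)$ if
$\det g\equiv1\bmod Q$, and $0$ otherwise. The map
\begin{equation}\label{simil}
\Lambda\otimes\QQ\to M\otimes\QQ,\qquad (g/Q,\ell)\mapsto(g,Q\ell),
\end{equation}
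multiplies norms by $Q$ and identifies the two domains.

Take the matrix units $e=E_{12}$ and $e'=-E_{21}/Q$, and the chamber which
contains $\fz=0$. For $\lambda=(\diag(n,m)/Q,\ell)$ we have
$\ee((\lambda,Z))=q^{n/Q}\zeta^\ell\xi^{m/Q}$. If its coefficient is nonzero,
then $nm>0$, $n\equiv m\bmod Q$, and $(\lambda,W)>0$ means $n,m>0$. The
corresponding classes $\delta$ are given by
$g=\left(\begin{smallmatrix}n&b\\0&m\end{smallmatrix}\right)\equiv mT^{bm}$
with $b$ modulo $Q$. The inner sum in Theorem \ref{thm:add}(b) is thus
$$
\chi(m)f(nm,\ell)\sum_{b\bmod Q}\ee\bigl(b(a-m)/Q\bigr).
$$
By \eqref{grit}, the lift of $u\otimes H$ is $QF_Q$ plus a constant.

The quotient $F_Q/B_Q$ is a power series in $\xi$ whose coefficients are Jacobi
forms of weight $0$ and trivial character, and it is invariant under $V$. So
it is $\Gamma$-invariant. In particular $F_Q$ transforms with weight $1$ under
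a subgroup of finite index in $\SL_2(\ZZ)$, and the constant is $0$.

Finally, $\phi_Q$ is $\eta^\epsilon$ times a series supported on exponents of
norm $0$. Its singular coefficients therefore have
$2n/Q-(\ell,\ell)_L=\epsilon/12$. The coordinates of $2\ell$ are odd, and
$2\ell_0$ is prime to $6$. As $Q\epsilon/12=-\nu$, the map \eqref{simil} sends
every $\lambda$ which contributes to Theorem \ref{thm:add}(a) into $\cP$. This
gives the statement on the poles.
\end{proof}

\begin{theorem}\label{thm:basic}
For $Q\in\{2,3,4,6,12\}$ we have $\Grit(\phi_Q)=\Borch(\Psi_Q)$.
\end{theorem}

\begin{proof}
Let $Q=2,3,4$. By Lemmas \ref{lem:B} and \ref{lem:F} there is a constant
$\kappa$ such that $F_Q-\kappa B_Q$ has no pole along one divisor of $\cP$.
Since $\Gamma$ is transitive on these divisors, $F_Q-\kappa B_Q$ is
holomorphic. By K\"ocher's principle its Fourier--Jacobi coefficients are
holomorphic Jacobi forms. Their weight is $1<\frac12\rank L$, so they vanish.
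The first of them gives $\kappa=1$.

Let $Q=6,12$. These are the cases of the product of rank $2$ in \cite{SWW2} and
of the form $D_1$ in \cite{GN}, and we include a proof for completeness. The
Fourier--Jacobi coefficients of $F_Q$ and $B_Q$ are holomorphic Jacobi forms.
Suppose that $F_Q\ne B_Q$, and let $g\,\xi^{m/Q}$ be the first nonzero term of
$F_Q-B_Q$. Then $m\ge2Q+1\ge13$, and $g=O(q^{m/Q})$ by the symmetry in $q$ and
$\xi$. For $Q=6$ the form $g$ is odd in $z_1$ and satisfies the heat equation.
So its derivative at $z_1=0$ is nonzero, and we replace $g$ by this
derivative.

In both cases $g(\tau,w)$ is now a nonzero holomorphic Jacobi form of weight
$k=12/Q$, with $3m$ zeros modulo $\ZZ\tau+\ZZ$ and with $q$-order at least
$km/12$. For $d=1,2,3$ let $\mu_d$ be its order along $w=1/d$. The leading
Taylor coefficient there is a holomorphic modular form of weight $k+\mu_d$ on
$\Gamma_1(d)$ with a unitary multiplier. The index $i_d$ of $\pm\Gamma_1(d)$ in
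$\SL_2(\ZZ)$ is $1,3,4$, and the valence formula gives
$\mu_d\ge k(m/i_d-1)$. There are $1,3,8$ points of exact order $d$, so
$$
3m\ge\mu_1+3\mu_2+8\mu_3\ge k(4m-12).
$$
This contradicts $m\ge13$.
\end{proof}

\section{The vanishing order in $q$}

\begin{proof}[Proof of Theorem \ref{thm:order}]
After scaling, let $\Grit(\phi)=\Borch(\Psi)$. Then $C=1/Q$, and $\phi$ is the
theta quotient of $\Psi$, of $q$-order $A>0$. Put $R=24A$. On a generic line
$\fz=t\fz_0$, the Taylor expansion of $\phi$ begins with a nonzero multiple of
$t^s\eta^R$, where $s\ge0$ and $k+s=R/2$. It remains to prove that $A=1/Q$.

We divide the identity by $t^s$ and let $t\to0$. With
$\psi(\tau)=\Psi(\tau,0)=\sum c(n)q^n$, so that $c(0)=R$, we obtain
\begin{equation}\label{etaR}
\Grit(\eta^R)=\eta^R\xi^{1/Q}\exp\Bigl(-\sum_{m\ge1}(\psi|T_-(m))\xi^m\Bigr).
\end{equation}
By \eqref{AC}, the number $\delta=A-1/Q$ equals $\sum_{n>0}\sigma_1(n)c(-n)$.
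It is an integer greater than $-1$. Suppose that $\delta\ge1$.

Put $J=j-744$. The Koike--Norton--Zagier formula \cite{Bo92} states that
$$
\exp\Bigl(-\sum_{m\ge1}(J|T_-(m))\xi^m\Bigr)=\xi\,(j(\omega)-j(\tau)).
$$
Since $\psi=R+\sum_{n>0}nc(-n)\,J|T_-(n)$ and the Hecke operators commute,
\eqref{etaR} becomes
$$
\Grit(\eta^R)=\eta(\tau)^R\eta(\omega)^R
\prod_{n\ge1}\Phi_n(j(\omega),j(\tau))^{\mu_n},\qquad
\mu_n=\sum_{d\ge1}c(-d^2n).
$$
Here $\Phi_n$ is the modular polynomial of cyclic isogenies of degree $n$. Its
degree in the first variable is at least $n$, and
$\delta=\sum\mu_n\deg\Phi_n$. The left side is holomorphic on $\HH\times\HH$
because $\eta^R$ is a cusp form. So all $\mu_n\ge0$. If $a$ is the largest
integer with $c(-a)\ne0$, it follows that $a\ge1$ and
\begin{equation}\label{bound}
0<a\,c(-a)\le\delta .
\end{equation}

On the other hand, $\psi=-(\eta^R|T_-(Q+1))/\eta^R$. Put $n_0=QA=Q\delta+1$
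and write $\eta^R=q^{n_0/Q}\sum_{i\ge0}p(i)q^i$. The number $Q+1$ is a prime or
$4$, so each of its divisors $d>1$ has $d^2\ge Q+1$. For $n<n_0$, the
coefficient of $q^{n/Q}$ in $\eta^R|T_-(Q+1)$ is therefore the coefficient of
$q^{(Q+1)n/Q}$ in $\eta^R$. Comparing leading terms, we find
$$
c(-a)=-p(i),\qquad i=n_0-(Q+1)a .
$$
If $Q+1$ divides $n_0$, the leading term occurs at $i=0$. Then $c(-a)=-1$,
contrary to \eqref{bound}. Hence $\gcd(n_0,Q+1)\le Q$.

Differentiating $\prod(1-q^n)^R$ shows that $R$ divides $i\,p(i)$. As $n_0$
divides $R=24n_0/Q$, it divides $(Q+1)a\,c(-a)$. Thus
$a\,c(-a)\ge n_0/Q>\delta$, again contrary to \eqref{bound}. So $\delta=0$.
\end{proof}

\section{Applications}

\subsection{The proof of Theorems \ref{thm:pure} and \ref{thm:star}}
\label{sub:proof}
The blocks \eqref{block} and \eqref{starblock} have $q$-order $(k+s)/12$, so
the conditions are necessary by Theorem \ref{thm:order}.

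Conversely, let $k+s=12/Q$. The case $Q=1$ is \cite[Theorem 1.3]{WW}. For
$Q>1$ we have $r-s=k-1\ge0$. We write Theorem \ref{thm:basic} as
\begin{equation}\label{normalized}
\sum_{n\ge0}\frac{\phi_Q|T_-(Qn+1)}{\phi_Q}\,\xi^n
=\exp\Bigl(-\sum_{m\ge1}(\Psi_Q|T_-(m))\xi^m\Bigr).
\end{equation}
All coefficients here are holomorphic functions. Substitute
$z_i=\alpha_i(\fz)$ for $i\le s$ and $z_i=0$ for $i>s$. For even $Q$,
substitute also $w=0$ in the case \eqref{block} and $w=\alpha_0(\fz)$ in the
case \eqref{starblock}. As $z\to0$ we have $\vartheta(2z)/\vartheta(z)\to2$ and
$$
\frac{\vartheta(\tau',az)/\eta(\tau')}{\vartheta(\tau,z)/\eta(\tau)}
\longrightarrow a\,\frac{\eta(\tau')^2}{\eta(\tau)^2}.
$$
So each variable $z_i$ which is set to zero raises the weight in \eqref{hecke}
by one, and $(\phi_Q|T_-(m))/\phi_Q$ specializes to $(\Theta|T_-(m))/\Theta$.
In particular $\Psi_Q$ specializes to $\Psi=-(\Theta|T_-(Q+1))/\Theta$, which
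is a weak Jacobi form with integral coefficients. By \eqref{psi0} its theta
quotient is $\Theta$ and $C=1/Q$. The operators on the right of
\eqref{normalized} commute with the substitution. Multiplying by
$\Theta\xi^{1/Q}$ gives \eqref{main}. \qed

\subsection{Paramodular forms and linear relations between Fourier coefficients}
When $K=\latt{2t}$, the lift of a Jacobi cusp form of $q$-order $1/Q$ is a
paramodular cusp form of level $t$ with a character
\cite[Theorem 1.12]{GN}. Write $\vartheta_a=\vartheta(az)$ and
$\vartheta_a^*=\vartheta^*(az)$. For positive integers $a,b,c,d$, the lifts of
the following blocks are thus both cusp forms and Borcherds products.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l}
\text{theta block}&k&Q&t\\ \hline
\eta^2\vartheta_a\vartheta_b\quad(a\equiv b\bmod2)&2&3&3(a^2+b^2)/2\\
\eta^2\vartheta_a\vartheta_b^*&2&4&2(a^2+3b^2)\\
\eta^2\vartheta_a\vartheta_b\vartheta_c\vartheta_d^*&3&2&a^2+b^2+c^2+3d^2
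\end{array}
$$

As in \cite{GPY,GW}, zeros which do not come from the theta block give linear
relations. For example, by Lemma \ref{lem:table} the form $B_3$ vanishes on
$\tau+\omega+(5z_1+z_2+z_3)/2=0$. The vector of the divisor $z_3=0$ has norm
$-\frac13$, and its products with $\cP$ lie in $\frac12+\ZZ$. So no pole meets
this divisor, and the derivative at $z_3=0$,
$$
\Grit\bigl(\eta^2\vartheta(z_1)\vartheta(z_2)\bigr)
=\sum A(n,\ell,m)q^{n/3}\zeta^\ell\xi^{m/3},
$$
vanishes on $\tau+\omega+(5z_1+z_2)/2=0$. This means that, for all $n,\ell,m$,
$$
\sum_{i\in\ZZ}A\bigl(n+3i,\ \ell+i(\tfrac52,\tfrac12),\ m+3i\bigr)=0.
$$
For $n=m=1$ and $\ell=(\frac12,\frac12)$ the relation reads $1-2+1=0$.

\subsection{Theta blocks with one denominator}\label{sub:den}
For the character of order $2$, Theorem \ref{thm:star} accounts for all
examples with a single theta-series in the denominator.

\begin{proposition}\label{prop:den}
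Let $k\ge1$ and let
$$
\phi=\eta^{2k}\,\frac{\eta}{\vartheta(\alpha_0(\fz))}
\prod_{i=1}^s\frac{\vartheta(\alpha_i(\fz))}{\eta},\qquad
\alpha_i\ne\pm\alpha_0\quad(1\le i\le s),
$$
be a weak Jacobi form with a character of order $2$. Then $\Grit(\phi)$ is a
Borcherds product if and only if $k+s=7$ and $\alpha_i=\pm2\alpha_0$ for some
$i$.
\end{proposition}

\begin{proof}
The conditions are sufficient by Theorem \ref{thm:star}, and $k+s=7$ is
necessary by Theorem \ref{thm:order}. Consider the meromorphic block
$\varphi=\eta^{-3}\vartheta(z_1)\cdots\vartheta(z_6)/\vartheta(w)$ of weight
$1$, and put
$$
\Psi=-\frac{\varphi|T_-(3)}{\varphi},\qquad
E=\frac{\varphi|T_-(5)}{\varphi}+\Psi|T_-(2)-\frac12\Psi^2 .
$$
Thus $E$ is the difference of the coefficients of $\xi^2$ on the two sides of
the analogue of \eqref{normalized}. In each $z_i$ it is holomorphic and has the
quasi-periodicity of $\vartheta(z_i)^4$. By Theorems \ref{thm:pure} and
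\ref{thm:star} it vanishes for $z_i=\pm w$ and $z_i=\pm2w$. Therefore
$$
E=\kappa(\tau,w)\prod_{i=1}^6\prod_{j=1}^2
\vartheta(z_i+jw)\,\vartheta(z_i-jw)
$$
with $\kappa$ meromorphic. Exactly one summand of $E$, the one containing
$\varphi(5\tau,5\fz)$, has a pole along $w=1/5$. So $\kappa\ne0$.

Substitute $w=\alpha_0(\fz)$, $z_i=\alpha_i(\fz)$ for $i\le s$ and $z_i=0$ for
$i>s$, as in \S\ref{sub:proof}. If $\Grit(\phi)$ is a Borcherds product, then
$E$ specializes to zero. One of its theta factors must then vanish
identically, so $\alpha_i=\pm2\alpha_0$ for some $i$.
\end{proof}

\begin{remark}
The identity \eqref{main} for blocks of type \eqref{starblock} does not extend
to odd $Q$. The form $\phi=\eta^7\vartheta^*(w)$ has $q$-order $1/3$ and
vanishes at $w=1/2$. There the coefficient of $q^{4/3}$ in $\phi|T_-(4)$ is
$256$. So $\phi$ does not divide $\phi|T_-(4)$, and $\Grit(\phi)$ is not a
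Borcherds product.
\end{remark}

\begin{remark}
For even $Q>2$ we expect that the factor $\vartheta(2w)/\vartheta(w)$ in
Theorem \ref{thm:star} can be replaced by $\vartheta(jw)/\vartheta(w)$ for any
$2\le j\le Q$, and that this gives all examples with one denominator. We have
not proved this. Blocks with several denominators also remain to be studied.
One of the singular products of \cite{SWW2} begins with a block of $q$-order
$1/4$ which has two.
\end{remark}

\end{document}
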